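# Idempotent algebras of periodic symmetric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Skowroński proved that every Brauer graph algebra is an idempotent algebra of a periodic symmetric algebra. We prove this for all Brauer configuration algebras, their tensor products, and all algebras derived equivalent to these. In characteristic zero we prove it for the trivial extension of every algebra with rational relations, and for every graded symmetric algebra of odd socle degree with rational relations. We also determine the least number of simple modules of a biserial weighted surface algebra having a given non-local Brauer graph algebra as an idempotent algebra.

## 1. Introduction

Let $K$ be an algebraically closed field. Algebras are finite-dimensional, and $D$ denotes the linear dual. A *corner* of $\Lambda$ is an idempotent algebra $e\Lambda e$. The algebra $\Lambda$ is *periodic* if $\Omega^n_{\Lambda^e}\Lambda\cong\Lambda$ for some $n>0$. Let $\mathcal P$ be the class of corners of periodic symmetric $K$-algebras.

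### Previous results

Erdmann and Skowroński [ES1, Theorem 1] proved that the Brauer graph algebras are exactly the indecomposable corners of biserial weighted surface algebras. They also proved that each is a corner of a periodic weighted surface algebra, and so lies in $\mathcal P$ [ES1, Theorem 4].

The strongest extension I know is [ES2, Theorem 1.1]. It identifies the blocks of corners of general weighted surface algebras, up to socle equivalence, as the *hybrid algebras*. These are tame, with at most two arrows starting at each vertex, so surface algebras can give nothing further.

Chan, Darpö, Iyama and Marczinzik [CDIM] proved that a trivial extension $T(C)=C\ltimes DC$ is periodic exactly when $C$ is fractionally Calabi–Yau of finite global dimension. Consequently $T(eCe)\in\mathcal P$ for such $C$.

### New results

**Theorem A.** *In every characteristic, $\mathcal P$ is closed under derived equivalence and contains every finite tensor product of Brauer configuration algebras.*

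Brauer configuration algebras are the symmetric special multiserial algebras. They are usually wild, and they include all basic indecomposable symmetric algebras of Loewy length three [GS]. Their tensor products include all algebras $K[x_1,\dots,x_r]/(x_1^{a_1},\dots,x_r^{a_r})$ with $a_i\ge2$, hence the modular group algebras of abelian $p$-groups.

All gradings on algebras are non-negative unless stated otherwise. An algebra $A=\bigoplus_{i=0}^NA_i$, with $N\ge1$, is *graded symmetric of degree $N$* if it has a symmetrizing form vanishing on $A_i$ for $i\ne N$.

**Theorem B.** *Let $\operatorname{char}K=0$ and $A=KQ/I$, where $I$ is any admissible ideal generated by relations with rational coefficients.*

1. *The trivial extension $T(A)$ lies in $\mathcal P$.*
2. *If the arrows can be given degrees making $A$ graded symmetric of odd degree, then $A$ lies in $\mathcal P$.*

There is no restriction on the shape of the quiver or of the relations. For example, (2) applies to the apolar Gorenstein algebra of every nonzero rational form of odd degree. If $A$ is symmetric, (1) gives $A[\varepsilon]/(\varepsilon^2)\in\mathcal P$.

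The last result is the optimal form of [ES1, Theorem 1]. The construction there uses $3n$ simple modules for a Brauer graph with $n$ edges.

**Theorem C.** *Let $A$ be the algebra of a Brauer graph with $n\ge2$ edges and face perimeters $r_1,\dots,r_k$. The least number of simple modules of a biserial weighted surface algebra having $A$ as a corner is*
$$n+\sum_{r_i\ne1}|r_i-3|.$$

In Theorems A and B, the periodic algebras we construct are all derived equivalent to members of one explicit family $T_N(\Theta^{\otimes r})$, defined in Section 3. They cannot be surface algebras in general, and I do not claim that their period is four. I leave open whether Theorem B holds in even degree or for arbitrary coefficients.

## 2. Derived invariance

Modules are right modules and paths compose from left to right. Write $\operatorname{per}R=K^b(\operatorname{proj}R)$ and $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$. Call $X$ *pretilting* if $\operatorname{Hom}^*(X,X)$ is concentrated in degree $0$.

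Write $R\succ R'$ if $R'$ is obtained from $R$ by finitely many steps, each passing to a corner or to a derived equivalent algebra. This relation is compatible with tensor products and field extensions [R2]. Pretilting complexes generating the same thick subcategory have derived equivalent endomorphism algebras.

We use the following results.

* **(F1)** Symmetry and periodicity are derived invariants ([R2], [CDIM, §3]). Over a symmetric algebra, $\operatorname{Hom}(X,Y)\cong D\operatorname{Hom}(Y,X)$ for perfect complexes, so silting complexes are tilting.
* **(F2)** Let $B$ be fractionally Calabi–Yau of finite global dimension. If $G$ is an admissible group of automorphisms of the repetitive category $\widehat B$ containing its Nakayama automorphism, then $\widehat B/G$ is periodic [CDIM, Theorem 1.3]. This class of algebras $B$ contains the Dynkin path algebras and is closed under tensor products and derived equivalence [CDIM].
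* **(F3)** For a presilting object $X\in\operatorname{per}\Lambda$, the silting subcategories containing $X$ correspond bijectively to the silting subcategories of $\operatorname{per}\Lambda/\operatorname{thick}X$ [IY, Theorem 3.7].

**Proposition 2.1.** *If $A$ is a corner of a symmetric algebra $\Lambda$ and $A\succ A'$, then $A'$ is a corner of an algebra derived equivalent to $\Lambda$. In particular, $A\in\mathcal P$ implies $A'\in\mathcal P$.*

*Proof.* It suffices to treat $A=e\Lambda e$ and $A'=\operatorname{End}X$ for a tilting complex $X$ over $A$. Identify $\operatorname{per}A$ with $\operatorname{thick}(e\Lambda)\subseteq\operatorname{per}\Lambda$. Then $\operatorname{thick}X=\operatorname{thick}(e\Lambda)$.

By (F3) for $e\Lambda$, the quotient by this subcategory has a silting subcategory. By (F3) for $X$, some silting subcategory of $\operatorname{per}\Lambda$ contains $X$. Finitely many of its objects generate $\Lambda$, so there is a silting complex $X\oplus X'$. It is tilting by (F1), and $A'$ is a corner of its endomorphism algebra. ∎

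## 3. A family of periodic symmetric algebras

Let $(S,\tau)$ be graded symmetric of degree $N$. Its *Beilinson algebra* is the triangular matrix algebra $\mathrm b(S)=(S_{j-i})_{0\le i,j<N}$. Its smash product is
$$S\#\mathbb Z_N=\bigoplus_{j\in\mathbb Z/N}f_jS,$$
where the $f_j$ are orthogonal idempotents with sum $1$ and $f_ja=af_{j+\deg a}$. It has the symmetrizing form $f_ja\mapsto\tau(a)$.

For $0\le j<N$, the spaces $f_jS_i$ with $j+i<N$ span the subalgebra $\mathrm b(S)$. The remaining ones span a square-zero ideal, which the form identifies with $D\mathrm b(S)$. Thus (compare [Ch])
$$S\#\mathbb Z_N=T(\mathrm b(S)).\tag{3.1}$$
Likewise, the $\mathbb Z$-covering of $S$ is $\widehat{\mathrm b(S)}$. Its degree shift $\sigma$ has the Nakayama automorphism as its $N$-th power, and $S=\widehat{\mathrm b(S)}/\langle\sigma\rangle$.

Now let $C$ be any algebra. Let a generator $\rho$ of the cyclic group of order $N$ act on $T(C)^{\otimes N}$ by moving position $r$ to position $r+1$. Inside the skew group algebra $T(C)^{\otimes N}*\langle\rho\rangle$, define
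$$T_N(C)=\bigoplus_{i=0}^N\big((DC)^{\otimes i}\otimes C^{\otimes(N-i)}\big)\rho^i .$$
The product of summands $i$ and $j$ lies in summand $i+j$ if $i+j\le N$. Otherwise it is zero, because two elements of $DC$ are multiplied in position $1$. The standard symmetrizing form of the skew group algebra pairs summands $i$ and $N-i$ perfectly. So $T_N(C)$ is graded symmetric of degree $N$, and $T_1(C)=T(C)$.

**Lemma 3.1.**

1. *If $C\succ C'$, then $T_N(C)\succ T_N(C')$.*
2. *If $C$ is basic and fractionally Calabi–Yau of finite global dimension, then $T_N(C)$ is periodic.*

*Proof.* (1) The corner of $T_N(C)$ at $e^{\otimes N}$ is $T_N(eCe)$.

Let $X$ be a tilting complex over $C$ with endomorphism algebra $C'$. By [R1, Theorem 3.1] and its proof, $X\otimes_CT(C)$ is tilting with endomorphism algebra $T(C')$, where $DC'=\operatorname{Hom}(X,X\otimes_CDC)$.

The algebra $E=T(C)^{\otimes N}*\langle\rho\rangle$ is graded by the group $\mathbb Z^N\rtimes\langle\rho\rangle$, with identity component $C^{\otimes N}$. Let $\rho$ rotate $X^{\otimes N}$ with Koszul signs. Then $x\otimes s\mapsto\rho(x)\otimes\rho s$ is an automorphism of $X^{\otimes N}\otimes_{C^{\otimes N}}E$ of degree $\rho$ and order $N$. Conjugation by it rotates tensor products of endomorphisms.

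By the Künneth formula, this induced complex is therefore pretilting, with endomorphism algebra $T(C')^{\otimes N}*\langle\rho\rangle$ as a group-graded algebra. Keeping only the components that define $T_N$, we find that $X^{\otimes N}\otimes_{C^{\otimes N}}T_N(C)$ is pretilting with endomorphism algebra $T_N(C')$. It generates because $X^{\otimes N}$ does.

(2) The map $a\mapsto\rho^ia\rho^{-j}$ identifies the $(i,j)$ entry of $\mathrm b(T_N(C))$, for $i\le j$, with
$$C^{\otimes i}\otimes(DC)^{\otimes(j-i)}\otimes C^{\otimes(N-j)}=\operatorname{Hom}^*(M_j,M_i),\qquad M_i=C^{\otimes i}\otimes(DC)^{\otimes(N-i)}.$$
This identification respects products.

Let $P_0,\dots,P_{N-1}$ be the rows of the algebra $K\mathbb A_N$ of upper triangular matrices. Then $\bigoplus_iM_i\otimes P_i$ is pretilting over $C^{\otimes N}\otimes K\mathbb A_N$, with endomorphism algebra $\mathrm b(T_N(C))$. It generates, since each $M_i$ generates $\operatorname{per}C^{\otimes N}$. So $\mathrm b(T_N(C))$ is fractionally Calabi–Yau of finite global dimension. Apply (F2) with $G=\langle\sigma\rangle$. ∎

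For a graded algebra $F$, define its *twisted power* $F^{[N]}=\bigoplus_iF_i^{\otimes N}$. The tensor positions are indexed by $j\in\mathbb Z/N$, and
$$\Big(\bigotimes_ja_j\Big)\Big(\bigotimes_jb_j\Big)=\bigotimes_ja_jb_{j+i}\qquad(a_j\in F_i).\tag{3.2}$$
This is functorial in $F$. If $(S,\tau)$ is graded symmetric of degree $N$, then so is $(S^{[N]},\tau^{\otimes N})$.

**Lemma 3.2.** *If $S$ is graded symmetric of degree $N$, then $S^{[N]}$ is a corner of $T_N(\mathrm b(S))$.*

*Proof.* Use (3.1) and put $f=f_{N-1}\otimes\dots\otimes f_0$, so that $f_j$ is in position $N-j$. The space $f_jS_i$ lies in $D\mathrm b(S)$ exactly when $N-j\le i$. Hence the degree $i$ part of the corner at $f$ is $(\bigotimes_jf_jS_i)\rho^i$. The multiplication is (3.2). ∎

Let $\Theta=K(0\to1\to2)/\operatorname{rad}^2$, which is derived equivalent to $K\mathbb A_3$. Call $C$ *good* if $\Theta^{\otimes r}\succ C$ for some $r$. Proposition 2.1 and the two lemmas give the following.

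**Corollary 3.3.** *If $C$ is good, then $T(C)\in\mathcal P$. If $S$ is graded symmetric of degree $N$ and $\mathrm b(S)$ is good, then $S^{[N]}\in\mathcal P$.*

**Lemma 3.4.** *Let $KP$ be the incidence algebra of a finite poset and let $I\subseteq\operatorname{rad}KP$ be an ideal. Then $KP/I$ is good.*

*Proof.* The ideal $I$ is spanned by standard basis vectors $e_{ab}$ with $a<b$. Consider these monotone maps $P\to\{0,1,2\}$:

* for each $a\in P$, the indicator function of $\{x\ge a\}$;
* for each $e_{ab}\in I$, the map equal to $0$ on $\{x\le a\}$, to $2$ on $\{x\ge b\}$, and to $1$ elsewhere.

Together they give an injection $h:P\to\{0,1,2\}^r$. We have $h(y)-h(x)\in\{0,1\}^r$ exactly when $x\le y$ and $e_{xy}\notin I$. Hence $e_{h(x)}\Theta^{\otimes r}e_{h(y)}$ and $e_x(KP/I)e_y$ have the same dimension, either $0$ or $1$.

In both algebras, a product of composable standard basis vectors is the standard basis vector of the target space whenever that space is nonzero. So $KP/I$ is a corner of $\Theta^{\otimes r}$. ∎

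## 4. Proof of Theorem A

Call a graded symmetric algebra *thin* if it is a graded quotient of a path algebra, with arrows of positive degree, in which any two parallel paths of equal degree become equal.

**Lemma 4.1.** *Thin algebras lie in $\mathcal P$. A tensor product of thin algebras is thin for a suitable grading.*

*Proof.* Let $A$ be thin of degree $N$, with quiver $Q$. The nonzero path classes form a basis, with at most one element in each $e_xA_ie_y$. On this basis, $a\mapsto a^{\otimes N}$ identifies $A$ with the corner of $A^{[N]}$ at $\sum_xe_x^{\otimes N}$.

Order $Q_0\times\{0,\dots,N-1\}$ by putting $(x,i)\le(y,j)$ if $Q$ has a path from $x$ to $y$ of degree $j-i$. Then $\mathrm b(A)$ is a quotient of the incidence algebra as in Lemma 3.4. Corollary 3.3 gives $A\in\mathcal P$.

Let $A'$ be thin of degree $N'$, and choose $L>N,N'$. Give $A_i\otimes A'_j$ the degree $Li+(L+1)j$. A nonzero path has bidegree $(i,j)$ with $i,j<L$, and no other non-negative bidegree has the same total degree. So $A\otimes A'$ is thin. ∎

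By [GS, §§3–5], a Brauer configuration algebra $A$ is described by three pieces of data:

* a quiver $Q$ in which every vertex is the source of an arrow;
* a permutation $g$ of its arrows with $s(g\alpha)=t(\alpha)$;
* a positive multiplicity $m_\alpha$, constant on $g$-orbits.

Let $B_\alpha$ be the path starting with $\alpha$ and running $m_\alpha$ times around its $g$-cycle. The relations are
$$\alpha\beta=0\ \ (\beta\ne g\alpha),\qquad B_\alpha\alpha=0,\qquad B_\alpha=B_\beta\ \ (s(\alpha)=s(\beta)).$$
Write $\omega_{s(\alpha)}=B_\alpha$. A basis consists of the $e_v$, the $\omega_v$, and the nontrivial proper initial subpaths of the $B_\alpha$. The sum of the coefficients of the $\omega_v$ is a symmetrizing form.

**Lemma 4.2.** *There is a thin algebra $A'$ with $A'\succ A$.*

*Proof.* Define a Brauer configuration algebra $A'$ with vertices $v\in Q_0$ and $[\alpha]$ for $\alpha\in Q_1$. Its arrows are
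$$\alpha':[\alpha]\to[g\alpha],\qquad p_\alpha:[\alpha]\to s(\alpha),\qquad q_\alpha:s(\alpha)\to[\alpha].$$
The arrows $\alpha'$ form copies of the $g$-cycles, with their original multiplicities. Each $(p_\alpha\,q_\alpha)$ is a cycle of multiplicity one.

Choose an even common multiple $N$ of the lengths $|B_\alpha|$, and give each arrow $\gamma$ of $A'$ the degree $N/|B_\gamma|$. Then $A'$ is graded symmetric of degree $N$. Parallel nonzero paths of equal degree are equal. A vanishing path of degree at most $N$ is of one of two kinds:

* $p_\alpha q_\beta$ with $\alpha\ne\beta$, which has degree $N$ and is not closed;
* a path of degree greater than $N/2$ with exactly one endpoint in $Q_0$.

No nonzero path has either set of properties. Hence $A'$ is thin.

Put $e=\sum e_{[\alpha]}$, $f=\sum e_v$ and $p=\sum p_\alpha$. Consider the complex of Okuyama–Rickard type
$$X=(fA'\xrightarrow{\,p\,}eA')$$
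in degrees $-1,0$. Since $eA'f=(eA'e)p$, the generator $X\oplus eA'$ is silting, hence tilting. So $A'\succ\operatorname{End}X$.

The algebra $\operatorname{End}X$ consists of the pairs $(a,b)\in eA'e\times fA'f$ with $ap=pb$, modulo the pairs $(ph,hp)$ with $h\in fA'e$. All pairs of positive degree satisfy the equation. The solutions of degree zero have the basis
$$\epsilon_v=\Big(\sum_{s(\alpha)=v}e_{[\alpha]},\ e_v\Big).$$
The null-homotopic pairs are spanned by the $(\omega_{[\alpha]},\omega_{s(\alpha)})$. Therefore $e_v\mapsto\epsilon_v$, $\alpha\mapsto(\alpha',0)$ respects the relations of $A$ and sends its basis to a basis of $\operatorname{End}X$. ∎

By Lemmas 4.1 and 4.2, every tensor product $A$ of Brauer configuration algebras satisfies $A'\succ A$ for some $A'\in\mathcal P$. Theorem A now follows from Proposition 2.1. ∎

## 5. Reduction of rational algebras to incidence algebras

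In this section the ground field is $\mathbb Q$. An algebra is *elementary* if its quotient by the radical is a product of copies of $\mathbb Q$. It is *triangular* if its vertices can be ordered so that $e_xRe_x=\mathbb Q$ and $e_xRe_y=0$ for $x>y$. Vertex idempotents are always taken in degree zero.

A *graded incidence algebra* is a graded triangular algebra $R$ with $\dim e_xR_ie_y\le1$, together with basis vectors of the nonzero spaces such that every product of composable basis vectors is a basis vector. If $R=R_0$, this is the incidence algebra of a poset.

For Section 6 we need a version of $\succ$ that keeps track of gradings. Fix a graded algebra $\Xi$, possibly zero. An *augmented algebra* is a graded algebra $F$ with a graded homomorphism $F\to\Xi$. A perfect complex over $F$ is *pure* if it is induced from $F_0$. Its endomorphism algebra is then graded.

A *move* from $F'$ to $F$ is a sequence $Y_0=F',Y_1,\dots,Y_r$ of pure pretilting complexes over $F'$ such that:

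* each $Y_{i+1}$ is a summand of $Y_i$ or generates the same thick subcategory;
* $Y_r\otimes_{F'}\Xi$ is the stalk complex $\Xi$;
* $\operatorname{End}Y_r$, with the resulting map to $\Xi$, is isomorphic to $F$ as an augmented algebra.

Write $F'\rhd F$ if finitely many moves lead from $F'$ to $F$. This implies $F'\succ F$. Triangular matrix algebras below are augmented through their top left block.

### Removing oriented cycles

The first lemma is a variant of Milnor patching.

**Lemma 5.1.** *Let $F$ be a graded subalgebra of an augmented algebra $\widetilde F$. Let $L$ be a graded ideal of $F$ that is a left ideal of $\widetilde F$. Then*
$$\begin{pmatrix}\widetilde F&\widetilde F/L\\0&F/L\end{pmatrix}\rhd F.$$

*Proof.* Let $P_1,P_2$ be the two rows, and let $X=(P_2\hookrightarrow P_1)$ in degrees $-1,0$. We have $\operatorname{Hom}(P_1,P_2)=0$, and the map $\operatorname{End}P_1\to\operatorname{Hom}(P_2,P_1)$ is the surjection $\widetilde F\to\widetilde F/L$. So $X\oplus P_1$ is tilting, and
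$$\operatorname{End}X=\{(a,b)\in\widetilde F\times F/L:a+L=b\}=F.$$
Finally, $P_2\otimes\Xi=0$ and $P_1\otimes\Xi=\Xi$. ∎

**Lemma 5.2.** *Let $F=\begin{pmatrix}\Gamma&U\\0&B\end{pmatrix}$ with $B$ elementary and not semisimple. There are a one-dimensional graded ideal $\mathbb Qz\subseteq\operatorname{rad}B$ and a triangular algebra $E$ such that*
$$\begin{pmatrix}\Gamma&*&*\\0&E&*\\0&0&B/\mathbb Qz\end{pmatrix}\rhd F.$$

*Proof.* In the highest nonzero degree of $\operatorname{rad}B$, choose $0\ne z=e_yze_x$ annihilated on both sides by $\operatorname{rad}B$.

For each vertex $u$, refine the degree filtration of the left module $Be_u$ to a graded composition series. Choose an adapted homogeneous basis $v_1,\dots,v_l=e_u$, starting from the bottom. Its degrees are non-increasing. For $u=x$ we may take $v_1=z$.

Let $E=\prod_uE_u$, where $E_u$ consists of the linear endomorphisms of $Be_u$ preserving this series. Then $E$ is triangular and non-negatively graded. Left multiplication embeds $B$ in $E$, and evaluation at $1$ splits this embedding as a map of left $B$-modules. Hence $U$ embeds in $U\otimes_BE$. The element $z$ becomes the matrix unit $v_l\mapsto v_1$ of $E_x$, so $\mathbb Qz$ is an ideal of $E$.

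Lemma 5.1 therefore applies to
$$\widetilde F=\begin{pmatrix}\Gamma&U\otimes_BE\\0&E\end{pmatrix},\qquad L=\begin{pmatrix}\Gamma&U\\0&\mathbb Qz\end{pmatrix}.\qquad∎$$

### Realizing modules by simplicial complexes

Simplicial complexes contain the empty face. We write $C_\bullet$ for augmented rational chains and $\widetilde H_*$ for their homology.

We use the rational Hurewicz theorem [KK]: if $Y$ is $(d-1)$-connected and $d\ge2$, then $\pi_i(Y)\otimes\mathbb Q\to\widetilde H_i(Y)$ is bijective for $1\le i\le2d-2$.

**Lemma 5.3.** *Let $M$ be a functor from a finite poset $P$ to finite-dimensional $\mathbb Q$-spaces, and put $d=|P|+2$. There are finite simplicial complexes $\Delta_p$, with $\Delta_p\subseteq\Delta_q$ for $p\le q$, and cocycles $\phi_p:C_d(\Delta_p)\to M_p$, natural in $p$, such that*
$$\widetilde H_i(\Delta_p)=0\quad(i\ne d),\qquad \phi_p:\widetilde H_d(\Delta_p)\xrightarrow{\ \sim\ }M_p.$$

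*Proof.* We proceed along a linear extension of $P$, arranging that the $j$-th complex has dimension at most $d+j$. Each simplex created at a stage will contain a vertex created at that stage. Thus a simplex created at $p$ belongs to $\Delta_q$ exactly when $p\le q$.

Let $p$ be the $j$-th element and put $L=\bigcup_{q<p}\Delta_q$. The earlier cocycles glue to an $M_p$-valued cocycle $\phi$ on $L$.

Attach a cone on the $(d-1)$-skeleton of $L$, and then wedge on $\dim M_p$ simplicial $d$-spheres. The result $L'$ is $(d-1)$-connected and has dimension at most $d+j-1\le2d-2$. No $(d+1)$-simplex has been added, so every extension of $\phi$ to $L'$ is a cocycle. Choose one for which $\widetilde H_d(L')\to M_p$ is onto.

By the Hurewicz theorem, we can choose maps $S^i\to L'$ whose classes form a basis of $\widetilde H_i(L')$ for each $i>d$, and a basis of $\ker(\widetilde H_d(L')\to M_p)$ for $i=d$. Attach cells along these maps. This can be done simplicially without subdividing $L'$: take simplicial approximations, attach their simplicial mapping cylinders, and cone off the free ends [Ha, §2.C].

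Call the result $\Delta_p$. It has dimension at most $d+j$. The exact sequence of the pair $(\Delta_p,L')$ shows that its reduced homology is $M_p$, in degree $d$.

The cohomology class of $\phi$ extends to $\Delta_p$ by construction. The cocycle itself then extends, because restriction of $(d-1)$-cochains is surjective. ∎

**Lemma 5.4.** *Let*
$$F=\begin{pmatrix}\Gamma&V&V'\\0&\mathbb Q&M\\0&0&R\end{pmatrix},$$
*where $R$ is a graded incidence algebra. Then $\begin{pmatrix}\Gamma&*\\0&R'\end{pmatrix}\rhd F$ for some graded incidence algebra $R'$.*

*Proof.* **Step 1: the algebra $R'$.** Order the pairs $(x,i)$, with $x$ a vertex of $R$ and $i\ge0$, by putting $(x,i)\le(y,j)$ if $e_xR_{j-i}e_y\ne0$. The module $M$ defines the functor $(x,i)\mapsto M_ie_x$. The upper set $P$ generated by its support is finite. Apply Lemma 5.3 to $P$ and $M$.

Choose an ordered set $\Omega$ of size $n+1$, with $n>d$, containing all vertices of all $\Delta_p$. Let $Z$ be the incidence algebra of the subsets of $\Omega$, placed in degree zero, with $e_sZe_t\ne0$ for $s\subseteq t$.

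Let $U$ have as basis the pairs $(s,p)$ with $p=(x,i)\in P$ and $s\in\Delta_p$, placing $(s,p)$ in $e_sU_ie_x$. Passing to a smaller face or to a larger element of $P$ makes $U$ a $Z$-$R$-bimodule. Then $R'=\begin{pmatrix}Z&U\\0&R\end{pmatrix}$ is a graded incidence algebra.

**Step 2: complexes over $Z$.** Let
$$X=(X_n\to\dots\to X_{-1}),\qquad X_i=\bigoplus_{|s|=i+1}e_sZ,$$
with the simplicial differential and with $X_d$ in cohomological degree zero. Nonempty simplices are acyclic, so
$$\operatorname{Hom}^*(X_i,X)=0\quad(i\ge0),\qquad\operatorname{Hom}^*(X,X_i)=0\quad(i<n).\tag{5.1}$$
Up to shift, $X$ resolves the simple module $S$ at $\varnothing$. It follows that $\operatorname{Hom}^*(X,X)=\mathbb Q$. Also $\operatorname{Hom}(X_i,X_j)=0$ for $i<j$.

Define the truncations
$$J_a=(X_a\to\dots\to X_{-1}),\qquad G_b=(X_n\to\dots\to X_b),$$
with $X_a$, respectively $X_b$, in degree zero. We identify $G_b$ with the module it resolves, which is the $(b+1)$-st syzygy of $S$.

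We claim that for $-1\le a\le d<b\le n$ the complex
$$J_a\oplus X_a\oplus\dots\oplus X_b\oplus G_b\tag{5.2}$$
is pretilting.

By (5.1), the Hom complexes in either direction between an $X_i$ and $J_a$ or $G_b$ are truncations of exact complexes, cut at degree zero. So they have cohomology only there. The exceptional cases $i=a=-1$ and $i=b=n$ are immediate. Moreover $\operatorname{Hom}^*(J_a,G_b)=0$.

For any $0\le c\le c'\le n$ and $j>0$, dimension shifting and (5.1) give
$$\operatorname{Ext}^j(G_{c'},G_c)=\operatorname{Ext}^{j+c'+1}(S,G_c)=\operatorname{Ext}^{j+c'-c}(S,S)=0.$$
So $\operatorname{Hom}^*(G_{c'},G_c)$ lies in degree zero. The cone of $G_{a+1}\to J_a$ is a shift of $X$. Hence (5.1) gives
$$\operatorname{Hom}^*(G_c,J_a)\cong\operatorname{Hom}^*(G_c,G_{a+1})\quad(c>a),\qquad\operatorname{Hom}^*(J_a,J_a)\cong\operatorname{Hom}^*(G_{a+1},J_a).$$
These also lie in degree zero, which proves the claim.

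The complex $J_d\oplus X$ is pretilting as well, since $\operatorname{Hom}^*(X,J_d)=0$ and $\operatorname{Hom}^*(J_d,X)\cong\operatorname{Hom}^*(X,X)$.

Put $Y_{a,b}=J_a\oplus X_{a+1}\oplus\dots\oplus X_{b-1}\oplus G_b$, so that $Y_{-1,n}=Z$. Each of the pairs
$$(Y_{a-1,b},\ Y_{a,b}\oplus X_a),\qquad(Y_{a,b+1},\ Y_{a,b}\oplus X_b),\qquad(Y_{d,d+1},\ J_d\oplus X)$$
consists of generators of the same thick subcategory. Alternating these replacements with passage to summands gives a sequence of pretilting complexes from $Z$ to $X$.

**Step 3: the move.** We have $X\otimes_ZU=\bigoplus_pC_\bullet(\Delta_p)$. The cocycles $\phi_p$ therefore give a graded $R$-linear map $\phi:G_d\otimes_ZU\to M$, where $G_d$ is regarded as a module. Define
$$F'=\begin{pmatrix}\Gamma&V\otimes G_d&V'\\0&Z&U\\0&0&R\end{pmatrix},\qquad(v\otimes c)\,u=v\,\phi(c\otimes u).$$
For $Y\in\operatorname{per}Z$, let $\widetilde Y$ be the direct sum of the first row, the complex induced from $Y$ using the second row, and the third row. It is pure, and
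$$\operatorname{Hom}^*(\widetilde Y,\widetilde Y)=\begin{pmatrix}\Gamma&V\otimes\operatorname{Hom}^*(Y,G_d)&V'\\0&\operatorname{Hom}^*(Y,Y)&H^*(Y\otimes_ZU)\\0&0&R\end{pmatrix}.\tag{5.3}$$

By (5.1), $\operatorname{Hom}^*(X,G_d)$ is one-dimensional, spanned by the projection $\kappa:X\to G_d$. Thus the complexes $\operatorname{Hom}_Z(X,G_d)$ and $X\otimes_ZU$ are both exact away from the position of $X_d$. Their truncations for $J_a$ with $a\le d$, and for $G_b$ with $b>d$, have cohomology only in degree zero.

By (5.3), the sequence from Step 2 therefore lifts to a sequence of pure pretilting complexes from $F'$ to $\widetilde X$.

For $Y=X$, identify $V\otimes\kappa$ with $V$, and identify $H^0(X\otimes_ZU)$ with $M$ through $\phi$. The product of $v\otimes\kappa$ with the class of a cycle $z$ is $v\phi(z)$. Hence $\operatorname{End}\widetilde X\cong F$ as augmented algebras. ∎

**Proposition 5.5.** *Let $F=\begin{pmatrix}\Xi&U\\0&B\end{pmatrix}$ with $B$ elementary. Then $F'\rhd F$ for some $F'=\begin{pmatrix}\Xi&U'\\0&R\end{pmatrix}$ with $R$ a graded incidence algebra. If $F$ is concentrated in degree zero, so is $F'$.*

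*Proof.* Apply Lemma 5.2 repeatedly, each time absorbing $E$ into $\Gamma$, until the last block is semisimple. The whole block below $\Xi$ is then triangular.

Take its last vertex as $R$, and apply Lemma 5.4 repeatedly. Each application reduces the number of vertices between $\Xi$ and $R$ by one. Neither construction creates positive degrees if there were none. ∎

**Corollary 5.6.** *If $\operatorname{char}K=0$, then $K\otimes B$ is good for every elementary $\mathbb Q$-algebra $B$.*

*Proof.* Apply Proposition 5.5 with $\Xi=0$ and the trivial grading. Then extend scalars and use Lemma 3.4. ∎

Together with Corollary 3.3, this proves Theorem B(1).

## 6. Proof of Theorem B(2)

We continue over $\mathbb Q$ and fix $N=2m-1$. A *trace* on a graded algebra $F$ is a linear form $w$ that vanishes outside degree $N$ and satisfies $w(ab)=w(ba)$.

A *hull* of $(F,w)$ is a graded symmetric algebra $(S,\tau)$ of degree $N$, with a graded homomorphism $\psi:F\to S$ that is bijective in degrees below $m$ and satisfies $\tau\psi=w$.

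**Lemma 6.1.** *A hull $\Sigma(F)$ exists and is unique up to isomorphism.*

*Proof.* Put $J=F_{\ge m}$ and $\overline F=F/J$. Grade $D\overline F$ by placing $D(F_i)$ in degree $N-i$. Since $w(J^2)=0$, the rule $\theta(a)=w(a\,\cdot)$ defines a graded bimodule map $J\to D\overline F$. Since $J$ annihilates $D\overline F$, we may form the quotient algebra
$$\Sigma(F)=(F\ltimes D\overline F)/\{(a,-\theta(a)):a\in J\}.$$
Its underlying space is $F_{<m}\oplus D\overline F$. The form $(a,\xi)\mapsto w(a)+\xi(1)$ makes it a hull.

In any hull $S$, the ideal $S_{\ge m}$ has square zero, and $\tau$ identifies it with the bimodule $D\overline F$. The resulting homomorphism $F\ltimes D\overline F\to S$ induces an isomorphism $\Sigma(F)\cong S$. ∎

Fix a trace on $\Xi$ and give every augmented algebra the pulled-back trace.

**Lemma 6.2.** *If $F'\rhd F$, then $\Sigma(F')\succ\Sigma(F)$.*

*Proof.* Let $Y$ be pure and pretilting over $F'$, and put $Y_\Sigma=Y\otimes_{F'}\Sigma(F')$. Its endomorphism complex splits by internal degree as $\bigoplus_{i=0}^N\mathcal E_i$. Consider the supertrace
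$$\operatorname{str}(u)=\sum_k(-1)^k\tau(\operatorname{tr}u^k),$$
where $\operatorname{tr}$ is the Hattori–Stallings trace. The rule $(u,v)\mapsto\operatorname{str}(uv)$ is a perfect pairing of complexes between $\mathcal E_i$ and $\mathcal E_{N-i}$.

For $i<m$, purity shows that $\mathcal E_i$ equals the corresponding complex for $Y$. It therefore has cohomology only in degree zero. By duality the same holds for $i\ge m$.

So $Y_\Sigma$ is pretilting, $\operatorname{End}Y_\Sigma$ is graded symmetric of degree $N$, and $\operatorname{End}Y\to\operatorname{End}Y_\Sigma$ is bijective in degrees below $m$.

Apply this to the complexes $Y_0,\dots,Y_r$ of a move. Induction preserves summands and equality of generated thick subcategories, so $\Sigma(F')\succ\operatorname{End}((Y_r)_\Sigma)$. The supertrace of an endomorphism of $Y_r$ can be computed on $Y_r\otimes_{F'}\Xi=\Xi$, so it is the given trace on $F$. Hence $\operatorname{End}((Y_r)_\Sigma)$ is a hull of $F$. ∎

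Now let $A$ denote the rational form of the algebra in Theorem B(2). Non-degeneracy is a Zariski-open condition on its space of traces, so $A$ has a symmetrizing form $\tau$ of degree $N$ over $\mathbb Q$.

Take $\Xi=A\#\mathbb Z_N$, with the form from Section 3. Its restriction to $A\subseteq\Xi$ is $N\tau$, which is non-degenerate. Thus $\Sigma(A)=A$. Lemma 5.1 with $L=0$, followed by Proposition 5.5, gives
$$F=\begin{pmatrix}\Xi&U\\0&R\end{pmatrix}\rhd\begin{pmatrix}\Xi&\Xi\\0&A\end{pmatrix}\rhd A$$
with $R$ a graded incidence algebra. By Lemma 6.2, $\Sigma(F)\succ A$. It remains to show that $K\otimes\Sigma(F)\in\mathcal P$.

Put $O=\mathbb Q[t]/(t^{N+1})$ with $\deg t=1$. Let $U^+=\bigoplus_xOu_x$ be free on degree zero generators indexed by the vertices of $R$. Make it a right $R$-module by setting $u_{x'}b=\delta_{x'x}\,t^iu_y$ for each basis vector $b\in e_xR_ie_y$. This is an action because composable basis vectors multiply to basis vectors. Define
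$$F^+=\begin{pmatrix}\Xi\times O&U\oplus U^+\\0&R\end{pmatrix}.$$
Its trace $w^+$ is the trace of $\Xi$ plus the coefficient of $t^N$ on $O$. Put $S=\Sigma(F^+)$.

Define a graded linear map $\psi:F\to(F^+)^{[N]}$ as follows.

* For $a\in f_j\Xi_i$, put $a$ in position $j$ and $t^i$ in all other positions.
* For $a\in f_jU_ie_x$, put $a$ in position $j$ and $t^iu_x$ in all other positions.
* For a basis vector $b$ of $R$, put $\psi(b)=b^{\otimes N}$.

We check multiplicativity using (3.2). Let $a\in f_j\Xi_i$ and $a'\in f_{j'}F$. If $j'=j+i$, the two distinguished entries meet in position $j$, and $\psi(a)\psi(a')=\psi(aa')$. Otherwise $a$ is multiplied by an element of $O$ or $U^+$, and both sides vanish. The cases $U\cdot R$ and $R\cdot R$ follow from the definitions. All other products vanish on both sides.

Put $e=\psi(1)$. Then $\psi:F\to e(F^+)^{[N]}e$ is bijective in each degree $i\le N$. Indeed, the only possibly nonzero components of this corner in degree $i$ are:

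* $f_j\Xi_i\otimes(\mathbb Qt^i)^{\otimes(N-1)}$, from $\psi(f_j)$ to $\psi(f_{j+i})$;
* $f_jU_ie_x\otimes(\mathbb Qt^iu_x)^{\otimes(N-1)}$, from $\psi(f_j)$ to $\psi(e_x)$;
* $(e_xR_ie_y)^{\otimes N}$, from $\psi(e_x)$ to $\psi(e_y)$.

Moreover, $(w^+)^{\otimes N}\circ\psi$ is the trace of $F$. Composing $\psi$ with $(F^+)^{[N]}\to S^{[N]}$ therefore exhibits $eS^{[N]}e$ as a hull of $F$. By Lemma 6.1,
$$\Sigma(F)\cong eS^{[N]}e.$$

The algebra $\mathrm b(S)$ is elementary, because $S_0=F_0^+$ is. Corollaries 5.6 and 3.3 give $K\otimes S^{[N]}\in\mathcal P$. Since $S^{[N]}\succ\Sigma(F)\succ A$, Proposition 2.1 completes the proof. ∎

## 7. Proof of Theorem C

The faces of a Brauer graph $G$ are the $f$-orbits of [ES1], and their perimeters are the orbit lengths. Put $c(1)=0$ and $c(r)=|r-3|$ for $r\ge2$, so that $r-3\le c(r)\le r-1$. Let $c(G)$ be the sum of $c(r)$ over the faces of $G$.

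For graphs with at least two edges, the multiset of perimeters is a derived invariant of the algebra (Antipov, Antipov–Zvonareva; see [OZ, §1]). So $c(G)$ depends only on the algebra. By [ES1, Lemma 2.4 and Theorem 3.1], the biserial weighted surface algebras are exactly the algebras of such graphs with $c(G)=0$. By the proof of [ES1, Proposition 2.7], their indecomposable corners are the algebras of their connected subgraphs.

*Lower bound.* A connected graph can be built from a connected subgraph by adding one edge at a time while staying connected. Each addition does one of three things.

* It adds a pendant edge, replacing a perimeter $r$ by $r+2$. Here $c(r+2)=r-1\ge c(r)$.
* It merges faces of perimeters $a,b$ into one of perimeter $a+b+2$. Here $c(a+b+2)\ge c(a)+c(b)$.
* It splits a face of perimeter $r$ into faces of perimeters $a,b$ with $a+b=r+2$. Here $c(a)+c(b)\ge\max(0,r-4)\ge c(r)-1$.

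So each new edge lowers $c$ by at most one, and at least $c(G)$ edges must be added.

*Upper bound.* Triangulate each face of perimeter $r\ge4$ by $r-3$ diagonals. In each face of perimeter $2$, insert a loop at one corner, which gives faces of perimeters $1$ and $3$. This adds exactly $c(G)$ edges and produces a graph with $c=0$. ∎

For the graph in [ES1, Example 4.7], which has $n=8$ and perimeters $11,2,3$, the minimum is $17$. The two constructions given there use $24$ and $21$ simple modules.

## References

* **[CDIM]** A. Chan, E. Darpö, O. Iyama, R. Marczinzik, *Periodic trivial extension algebras and fractionally Calabi–Yau algebras*, arXiv:2012.11927.
* **[Ch]** X.-W. Chen, *Graded self-injective algebras "are" trivial extensions*, J. Algebra 322 (2009).
* **[ES1]** K. Erdmann, A. Skowroński, *From Brauer graph algebras to biserial weighted surface algebras*, J. Algebraic Combin. 51 (2020).
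* **[ES2]** K. Erdmann, A. Skowroński, *Hybrid algebras*, arXiv:2103.05963.
* **[GS]** E. L. Green, S. Schroll, *Special multiserial algebras, Brauer configuration algebras and more: a survey*, arXiv:1703.01408.
* **[Ha]** A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
* **[IY]** O. Iyama, D. Yang, *Silting reduction and Calabi–Yau reduction of triangulated categories*, arXiv:1408.2678.
* **[KK]** S. Klaus, M. Kreck, *A quick proof of the rational Hurewicz theorem and a computation of the rational homotopy groups of spheres*, Math. Proc. Cambridge Philos. Soc. 136 (2004), 617–623.
* **[OZ]** S. Opper, A. Zvonareva, *Derived equivalence classification of Brauer graph algebras*, arXiv:2103.12049.
* **[R1]** J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).
* **[R2]** J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).
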